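\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gh}{\wt{\mathfrak h}}
\newcommand{\gk}{\wt{\mathfrak k}}
\newcommand{\gc}{\mathfrak c}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\title[Commuting vector fields and generalized integrability]
{Commuting vector fields and the generalized integrability problem for $G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santi proved that a $G$-structure is locally induced by immersions into a flat
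$k$-reductive $\wt G$-structure exactly when finitely many curvatures, with
values in generalized Spencer cohomology, can be made to vanish. We give a short
proof, in which a candidate solution on an $n$-manifold is encoded by $n$ vector
fields. If they commute, their flows produce the immersion. If they do not, the
leading term of their commutators is the curvature, and it is a cocycle by the
Jacobi identity. The proof needs neither Frobenius' theorem nor the flatness of
the target.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension $n$ and put $W=\bR^n$. We regard a frame at
$x\in M$ as a linear isomorphism $W\to T_xM$. For a Lie subgroup
$G\subset\GL(W)$, a \emph{$G$-structure} is a principal $G$-subbundle $P\to M$ of
the bundle of frames. A local section $s$ of $P$ has a \emph{coframe} $\theta$,
given by $\theta_x=s_x^{-1}$; this is the pull-back of the soldering form by $s$.
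The classical integrability problem asks for sections made of coordinate frames.
For $G$ of finite type, Guillemin \cite{G} solved it by means of obstructions in
Spencer cohomology.

Submanifolds lead to a wider question. Let $\wt P\to\wt M$ be a
$\wt G$-structure whose frames are defined on $V=\bR^{\wt n}\supset W$, and set
\[
G_\sharp=\{A\in\wt G\mid AW=W\},\qquad
N_\sharp=\{A\in G_\sharp\mid A|_W=\mathrm{id}\}.
\]
We identify $G_\sharp/N_\sharp$ with the subgroup of $\GL(W)$ formed by the
restrictions $A|_W$. A frame $u\in\wt P$ at a point $y$ of a submanifold
$S\subset\wt M$ is \emph{adapted} if $u(W)=T_yS$. When the adapted frames form a
principal $G_\sharp$-bundle $P_\sharp\to S$, one calls $S$ \emph{regular}, and the
restrictions $u|_W$ form the \emph{induced structure} $P_\sharp/N_\sharp$. The
structure $P$ is \emph{locally immersible} in $\wt P$ if every point of $M$ has a
neighbourhood $\cU$, with an embedding $f$ onto a regular submanifold, such that
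$f_*$ identifies $P|_\cU$ with the induced structure. Deciding when this happens is
the \emph{generalized integrability problem}.

\medskip

Our targets are homogeneous. Thus $\wt M=\wt H/\wt K$, where $\wt H$ and $\wt K$
are connected and the action is effective, and $\wt P=\wt H\cdot u_o$ is the orbit
of a frame at $o=e\wt K$. The group $\wt G$ is the image of the isotropy
representation $\rho:\wt K\to\GL(V)$. We write $\gh$, $\gk$ for the Lie algebras
and $\pr:\gh\to\gh/\gk\simeq V$ for the projection determined by $u_o$. All maps
and forms are smooth. The \emph{curvature} of an $\gh$-valued $1$-form $\omega$ is
\[
F=d\omega+\tfrac12[\omega,\omega],\qquad\text{that is,}\qquad
F(X,Y)=d\omega(X,Y)+[\omega(X),\omega(Y)].
\]
The solution of the problem has two parts. The first is the following criterion
\cite[Thm.~1.1]{Sa}.

\begin{theorem}\label{criterion}
A $G$-structure $P$ is locally immersible in $\wt P$ if and only if
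\begin{itemize}
\item[a)] $G=G_\sharp/N_\sharp$, and
\item[b)] for every section $s:\cU\to P$, with coframe $\theta$, there is near
each point of $\cU$ an $\gh$-valued $1$-form $\omega$ with $\pr\circ\,\omega=\theta$
and $F=0$.
\end{itemize}
Given {\rm(a)}, condition {\rm(b)} holds for all sections over $\cU$ as soon as it
holds for one.
\end{theorem}

The second part \cite[Thm.~3.4]{Sa} concerns flat $k$-reductive targets, for which
$\gh$ is graded. The equation $F=0$ is then solved one degree at a time, and the
obstruction at each step is a class in a generalized Spencer group
$H^{p,2}(\gh,W)$, the \emph{essential curvature}. This is Theorem \ref{main} below.

We derive both parts from one formula. A form $\omega$ determines vector fields
$Y_1,\dots,Y_n$ on $\cU\times\wt H$ whose commutators are the components of its
curvature:
\[
[Y_i,Y_j]=F_{ij}.
\]
If $F=0$, composing the flows of the $Y_i$ gives the immersion. In general, the
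leading term of the Jacobi identity for the $Y_i$ says that the leading term of $F$
is a cocycle. The only result we quote, beyond elementary facts on manifolds and
Lie groups, is that \emph{if $[Y,Z]=0$, then the local flow of $Y$ preserves $Z$}
\cite[Thm.~9.42]{L}.

\medskip

Theorem \ref{criterion} is proved in \S\ref{s2} and Theorem \ref{main} in
\S\ref{s3}. Section \ref{s4} is not needed for either. It shows that the same
argument covers every homogeneous target, and extends \cite[Thm.~4.3]{Sa} from
$k=2$ to all $k$.

\medskip

We end with the relation to earlier work. Theorem \ref{criterion} goes back, for
flat targets, to Rosly and Schwarz \cite{RS}. Its general form, the complexes and
curvatures of \S\ref{s3}, and the flat case of Theorem \ref{main} are due to Santi
\cite{Sa}. His proof, the only one of Theorem \ref{main} known to us, integrates
$F=0$ by Frobenius' theorem. It obtains the cocycle condition separately, by
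differentiating one graded component of the equation, substituting the lower ones
and regrouping the resulting double sums.

Our ingredients are classical. Lemma \ref{flows} is Cartan's (see
\cite[Ch.~3]{Sh}, and \cite{B} for maps into homogeneous spaces), and we prove it by
the textbook construction of coordinates for commuting fields \cite[Thm.~9.46]{L}.
Writing curvature as a commutator, so that the Bianchi identity becomes the Jacobi
identity, is standard in gauge theory. Passing to the lowest component of a
curvature, and the normalization used in \S\ref{s43}, come from the theory of
Cartan connections \cite[\S3.1]{CS}, \cite{C}. That theory already suggests a
shorter route to Santi's cocycle condition, but one would still need two separate
tools: Frobenius' theorem with the structure equation of $\wt H$, and the graded
calculus of Lie algebra valued forms. What is added here is that a single
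commutator replaces both, and that flatness can be dropped.

\section{Immersions into homogeneous $\wt G$-structures}\label{s2}

\subsection{\it The vector fields of a $1$-form}
Choose coordinates on $\cU\subset M$ and regard $X_i=\partial/\partial x^i$ also
as a vector field on $\cU\times\wt H$. We identify a map $A:\cU\to\gh$ with the
vector field on $\cU\times\wt H$ whose restriction to each $\{x\}\times\wt H$ is the
left-invariant field $A(x)$. The coefficients of $A$ in a basis of $\gh$ depend only
on $x$. Hence the bracket of two such fields is their pointwise bracket in $\gh$,
and $[X_i,A]=X_i(A)$.

For an $\gh$-valued $1$-form $\omega$ put $\omega_i=\omega(X_i)$,
$F_{ij}=F(X_i,X_j)$ and
\[
Y_i=X_i+\omega_i .
\]
Then
\begin{equation}\label{comm}
[Y_i,Y_j]=X_i(\omega_j)-X_j(\omega_i)+[\omega_i,\omega_j]=F_{ij}.
\end{equation}

\begin{lemma}\label{flows}
One has $F=0$ if and only if, near each point, $\omega=h^{-1}dh$ for some map $h$
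into $\wt H$.
\end{lemma}

\begin{proof}
The equation $\omega=h^{-1}dh$ says that $\Phi(x)=(x,h(x))$ satisfies
$\Phi_*X_i=Y_i\circ\Phi$ for all $i$. If so, then
$[Y_i,Y_j]\circ\Phi=\Phi_*[X_i,X_j]=0$, and $F=0$ by \eqref{comm}.

Conversely, let $F=0$. Centre the coordinates at the given point, let $\varphi^i$
be the local flow of $Y_i$, and define
$\Phi(x)=\varphi^1_{x^1}\circ\dots\circ\varphi^n_{x^n}(0,e)$ for small $x$. As $Y_i$
projects to $X_i$, this map has the form $(x,h(x))$. By \eqref{comm} each flow
preserves each $Y_i$, so $\Phi_*X_i=Y_i\circ\Phi$.
\end{proof}

\subsection{\it Proof of Theorem \ref{criterion}}
For any map $h:\cU\to\wt H$ set $f=h\cdot o$, $u=h\cdot u_o$ and
$\omega=h^{-1}dh$. The chain rule gives $f_*=u\circ\pr\circ\,\omega$. So, for a
section $s$ with coframe $\theta$,
\begin{equation}\label{frames}
\pr\circ\,\omega=\theta\quad\Longleftrightarrow\quad f_*\circ s=u|_W .
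\end{equation}

Suppose that an embedding $f$ identifies $P|_\cU$ with the induced structure. Two
structures with the same frames have the same group, which is (a). Given $s$, the
section $f_*\circ s$ of $P_\sharp/N_\sharp$ lifts locally to
$P_\sharp\subset\wt P$ and then to $\wt H$, since $P_\sharp\to P_\sharp/N_\sharp$
and $\wt H\to\wt P$ are fibre bundles. The lift $h$ satisfies the right side of
\eqref{frames}. So $\omega=h^{-1}dh$ satisfies the left side, and $F=0$ by Lemma
\ref{flows}.

Now suppose (a), and (b) for one section $s$. Lemma \ref{flows} provides $h$ near
any point of $\cU$, and $f_*\circ s=u|_W$ by \eqref{frames}. Thus $f$ is an
immersion, hence an embedding near that point, and $u$ is a smooth field of adapted
frames. Any frame of $\wt P$ at $f(x)$ is $u_xA$ with $A\in\wt G$, and it is adapted
exactly when $A\in G_\sharp$. So the adapted frames form the principal bundle
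$u\cdot G_\sharp$. The induced frames are the $f_*\circ s_x\circ A|_W$ with
$A\in G_\sharp$, and by (a) they form $f_*P$. Hence $P|_\cU$ is locally immersible.
The previous paragraph now gives (b) for every section over $\cU$. \qed

\section{$k$-reductive targets and essential curvatures}\label{s3}

\subsection{\it The generalized Spencer complex}
Suppose given a vector space decomposition
\begin{equation}\label{decomp}
\gh=\gh^{-1}\oplus\gh^0\oplus\dots\oplus\gh^{k-1},\qquad
\gk=\gh^0\oplus\dots\oplus\gh^{k-1}.
\end{equation}
We put $\gh^p=0$ for all other $p$, identify $\gh^{-1}$ with $V$ through $\pr$, and
denote components by upper indices. The target is \emph{$k$-reductive} if
$[\gh^p,\gh^q]\subset\gh^{p+q}$ whenever $p+q\ge-1$, and \emph{flat} if moreover
$[V,V]=0$. We assume only the weaker property
\begin{equation}\label{filt}
[\gh_p,\gh_q]\subset\gh_{p+q},\qquad\text{where}\quad
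\gh_p=\textstyle\bigoplus_{r\ge p}\gh^r .
\end{equation}

For $v\in V$ and $A\in\gh^p$ write $v\cdot A=[v,A]^{p-1}$. In the flat case this is
just $[v,A]$. These operators commute with one another, because
$[v,[w,A]]-[w,[v,A]]=[[v,w],A]$ has no component of degree $p-2$. Hence the spaces
$C^{p,q}=\gh^{p-1}\otimes\Lambda^qW^*$ form a complex under
\[
\partial:C^{p,q}\to C^{p-1,q+1},\qquad
\partial c(w_0,\dots,w_q)=\sum_{i=0}^q(-1)^i\,
w_i\cdot c(w_0,\dots,\wh{w_i},\dots,w_q).
\]
Its cohomology is denoted by $H^{p,q}(\gh,W)$.

For $p\ge1$, let $\gc^{p-1}_r$ be the space of elements of $\gh^{p-1}$ killed by
every product of $r$ elements of $W$. Put $\gc_r^{-1}=0$ and
$C_r^{p,q}=(\gh^{p-1}/\gc_r^{p-1})\otimes\Lambda^qW^*$. For $r\le p$ one has
$W\cdot\gc_r^{p-1}\subset\gc_r^{p-2}$, so $\partial$ descends to
$C_r^{p,q}\to C_r^{p-1,q+1}$. This is the complex \emph{of level $r$}.

\subsection{\it Admissible tuples and their curvatures}
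Let $s$ be a local section of $P$ with coframe $\theta$.

\begin{definition}
Let $\omega^q$ be $\gh^q$-valued $1$-forms on the domain of $s$. The tuple
$(s,\omega^0,\dots,\omega^{p-1})$ is \emph{admissible} if the curvature $F$ of
$\omega=\theta+\omega^0+\dots+\omega^{p-1}$ takes values in $\gh_{p-1}$. Its
\emph{total curvature} is then $\Omega^{p-1}=F^{p-1}$, and $\wh\Omega_r^{p-1}$ is
the class of $\Omega^{p-1}$ modulo $\gc_r^{p-1}$. We say that $P$ is \emph{locally
immersible to order $p$} if such tuples exist around every point.
\end{definition}

For $k$-reductive targets these are the notions of \cite[\S3.2]{Sa}, as one sees
from
\[
F^q=d\omega^q+\tfrac12\sum_{r=0}^q[\omega^r,\omega^{q-r}]
+\tfrac12[\theta,\theta]^q+[\theta,\omega^{q+1}],\qquad\omega^{-1}=\theta .
\]
The proof below never uses this expansion. We identify $T_xM$ with $W$ by $s_x$, so
that an $\gh^{p-1}$-valued $q$-form becomes a map into $C^{p,q}$.

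\subsection{\it The obstruction theorem}

\begin{theorem}\label{main}
Assume \eqref{decomp} and \eqref{filt}, as is the case for a flat $k$-reductive
target, and let $P$ be a $G$-structure with $G=G_\sharp/N_\sharp$.
\begin{itemize}
\item[i)] Every admissible tuple $(s,\omega^0,\dots,\omega^{p-1})$ satisfies
$\partial\Omega^{p-1}=0$ and $\partial\wh\Omega_r^{p-1}=0$ for $1\le r\le p$. It
therefore has an \emph{essential curvature} $\cR^{p+1}=[\Omega^{p-1}]$, with values
in $H^{p,2}(\gh,W)$.
\item[ii)] $P$ is locally immersible to order $p+1$ if and only if around every
point there is an admissible tuple $(s,\omega^0,\dots,\omega^{p-1})$ with
$\cR^{p+1}\equiv0$.
\item[iii)] $P$ is locally immersible in $\wt P$ if and only if around every point
there is an admissible tuple $(s,\omega^0,\dots,\omega^{k-1})$ along which
$\cR^1,\dots,\cR^{k+1}$ vanish identically.
\end{itemize}
\end{theorem}

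\begin{proof}
Let $\pr\circ\,\omega=\theta$ and $\theta_i=\theta(X_i)$. Differentiation and
bracketing with $\gk$ both preserve $\gh_q$. So, for any map $A:\cU\to\gh_q$,
\begin{equation}\label{lead}
[Y_i,A]=X_i(A)+[\omega_i,A]\equiv\theta_i\cdot A^q\pmod{\gh_q}.
\end{equation}

(i) Apply \eqref{lead} to $A=F_{jl}$ and $q=p-1$. By the Jacobi identity and
\eqref{comm},
\[
0=\sum_{\rm cyclic}[Y_i,[Y_j,Y_l]]
\equiv\sum_{\rm cyclic}\theta_i\cdot F^{p-1}_{jl}
=\partial\Omega^{p-1}(\theta_i,\theta_j,\theta_l)\pmod{\gh_{p-1}}.
\]
The last term lies in $\gh^{p-2}$, so it is zero. Since the $\theta_i$ span $W$, we
get $\partial\Omega^{p-1}=0$. Projecting to level $r$ gives the other identities.

(ii) Adding to $\omega$ an $\gh_p$-valued form $\eta$, where $p\ge0$, changes
$[Y_i,Y_j]$ by $[Y_i,\eta_j]-[Y_j,\eta_i]+[\eta_i,\eta_j]$. By \eqref{lead}, the
curvature of $\omega+\eta$ is therefore
\begin{equation}\label{vary}
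F+\partial\eta^p\pmod{\gh_p}.
\end{equation}
Thus $(s,\omega^0,\dots,\omega^p)$ is admissible if and only if
$(s,\omega^0,\dots,\omega^{p-1})$ is admissible and
$\Omega^{p-1}+\partial\omega^p=0$. This equation forces $\cR^{p+1}=0$. Conversely,
if $\cR^{p+1}=0$, it has the smooth solution $\omega^p=-\sigma\,\Omega^{p-1}$, where
$\sigma$ is a fixed linear right inverse of
$\partial:C^{p+1,1}\to\partial C^{p+1,1}$.

(iii) By the proof of (ii), the stated condition means that
$(s,\omega^0,\dots,\omega^{k-1},0)$ is admissible. As $\gh_k=0$, this means $F=0$,
and Theorem \ref{criterion} applies.
\end{proof}

We also recover \cite[Cor.~3.5]{Sa}.

\begin{corollary}
Keep the hypotheses of Theorem \ref{main}.
\begin{itemize}
\item[i)] Let $x\in M$ and $r\le p$. If $\wh\Omega_r^{p-1}|_x$ is not a coboundary
for any admissible tuple defined near $x$, then $P$ is not locally immersible to
order $p+1$.
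\item[ii)] If $H^{p,2}(\gh,W)=0$ for $0\le p\le k$, then $P$ is locally immersible
in $\wt P$.
\end{itemize}
\end{corollary}

\begin{proof}
Projection to level $r$ sends coboundaries to coboundaries, which gives (i). For
(ii), any section is admissible for $p=0$, and it can be extended $k+1$ times.
\end{proof}

\section{Applications}\label{s4}

\subsection{\it Arbitrary homogeneous targets}
Every $\wt H/\wt K$ satisfies the hypotheses of Theorem \ref{main}. Following
\cite{GS}, put $\gh_q=\gh$ for $q<0$, $\gh_0=\gk$, and
\[
\gh_{q+1}=\{A\in\gh_q\mid[A,\gh]\subset\gh_q\}\qquad(q\ge0).
\]
The inclusion $[\gh_p,\gh_q]\subset\gh_{p+q}$ is clear if $p<0$, $q<0$ or $p=q=0$.
The other cases follow from the Jacobi identity by induction on $p+q$. The sequence
stabilizes at an ideal of $\gh$ contained in $\gk$, which is zero by effectiveness.
Any complements $\gh^q$ of $\gh_{q+1}$ in $\gh_q$ then satisfy \eqref{decomp} and
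\eqref{filt}.

\subsection{\it Change of section}\label{s42}
From now on the target is $k$-reductive and $G=G_\sharp/N_\sharp$. Say that
$\omega$ has \emph{order $p$} for $s$ if $\pr\circ\,\omega=\theta$ and $F$ takes
values in $\gh_{p-1}$. By \eqref{vary}, discarding the components of degree $\ge p$
leaves an admissible tuple with essential curvature $[F^{p-1}]$.

The connected group $\wt K$ preserves each $\gh_q$, so it acts on
$\gh^q\simeq\gh_q/\gh_{q+1}$. Hence $K_\sharp=\rho^{-1}(G_\sharp)$ acts on the
complex $C^{p,q}$. This action factors through $G_\sharp$, by induction on the
degree, because an element $A\in\gh^q$ with $q\ge0$ is determined by the map
$v\mapsto[v,A]$ on $V$. Indeed, if $[V,A]=0$, the Poincar\'e--Birkhoff--Witt theorem
shows that the ideal generated by $A$ lies in $\gk$, so $A=0$.

Given $\kappa:\cU\to K_\sharp$, the diffeomorphism $(x,h)\mapsto(x,h\kappa(x))$
carries $X_i$ to $X_i+\kappa^{-1}X_i(\kappa)$ and a map $A:\cU\to\gh$ to
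$\Ad_\kappa^{-1}A$. It therefore carries the fields $Y_i$ of $\omega$ to those of
\begin{equation}\label{gauge}
\omega'=\Ad_\kappa^{-1}\omega+\kappa^{-1}d\kappa,
\qquad\text{and so}\qquad F'=\Ad_\kappa^{-1}F .
\end{equation}
Put $g=\rho(\kappa)|_W$. If $\omega$ has order $p$ for $s$, then $\omega'$ has
order $p$ for $sg$, and its essential curvature is $\kappa^{-1}\cdot\cR^{p+1}$. Over
a contractible $\cU$, every $g:\cU\to G$ lifts to $K_\sharp$. So the existence of
admissible tuples on such a set does not depend on the section.

\subsection{\it Curvatures defined on $P$}\label{s43}

\begin{theorem}
Let $P$ be locally immersible to order $p$, and suppose that $H^{q,1}(\gh,W)=0$ for
$1\le q\le p$. Then $\cR^{p+1}|_x$ depends only on the frame $s_x$. The resulting
map $P\to H^{p,2}(\gh,W)$ is $G_\sharp$-equivariant, and it vanishes if and only if
$P$ is locally immersible to order $p+1$.
\end{theorem}

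\begin{proof}
Let $\omega$ and $\omega+\eta$ have order $p$ for the same section. Suppose that
$\eta$ takes values in $\gh_q$, which is true for $q=0$. If $q<p$, then
\eqref{vary} gives $\partial\eta^q=0$, so $\eta^q=\partial\xi$ for a smooth
$\xi:\cU\to\gh^{q+1}$. Apply \eqref{gauge} to $\omega$ with $\kappa=\exp\xi$. As
$\kappa$ acts trivially on each $\gh_r/\gh_{r+1}$, the section and $F^{p-1}$ do not
change, while $\omega'\equiv\omega+\partial\xi\pmod{\gh_{q+1}}$. Replacing $\omega$
by $\omega'$ thus raises $q$ by one. When $q=p$, \eqref{vary} shows that the two
essential curvatures agree.

So $\cR^{p+1}$ depends only on $s$. By \S\ref{s42}, passing to $sg$ replaces it by
$\kappa^{-1}\cdot\cR^{p+1}$, and we may take $\kappa(x)=e$ if $g(x)=\mathrm{id}$.
This gives the dependence on $s_x$ alone and the equivariance. The last claim is
Theorem \ref{main}(ii).
\end{proof}

\end{document}
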